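\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\ta}{\mathfrak t}
\newcommand{\bo}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\X}{\mathfrak X}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tnabla}{\widetilde\nabla}
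\newcommand{\inner}{\mathbin{\lrcorner}}
\newcommand{\Podles}{Podle\'s}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Deformations without the Volume Condition]{Noncommutative Deformations\\ without the Volume Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34; \emph{Secondary} 53D17, 53C35, 17B62}
\keywords{Noncommutative Geometry, Poisson Geometry, Metacurvature, Hermitian Symmetric Spaces}

\begin{document}

\begin{abstract}
Hawkins found three conditions that a Poisson structure must satisfy in order to deform a Riemannian manifold into a noncommutative geometry. Two come from differential forms and the third from integration. He proved that on a compact manifold they force the Poisson bivector to be built locally from commuting Killing vectors, and he determined what happens without the third condition in dimension $2$. I remove the third condition in every dimension. The universal cover is then a warped product of a Riemannian manifold with compact Hermitian symmetric spaces, and the Poisson bivector is the sum of their Bruhat--Poisson structures and a term built from commuting Killing vectors. Compactness can be weakened to completeness together with bounds on the curvature, the bivector and their derivatives. Conversely, each of these structures admits a formal deformation of its differential forms in which the metric is central.
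\end{abstract}

\maketitle

\section{Introduction}
The noncommutative torus and the standard \Podles\ sphere are two of the basic examples of noncommutative geometry. Each is a deformation of a compact surface, and in each case the differential forms and the metric survive the deformation. They differ in that integration over the torus deforms to a trace, while integration over the sphere does not.

Hawkins \cite{haw1,haw2} studied when such deformations can exist. Let $\pi$ be the Poisson bivector of a deformation of a Riemannian manifold $(\M,g)$. If the differential forms deform compatibly with the metric, then a contravariant connection $\D$ determined by $g$ and $\pi$ is flat, and a further tensor, its metacurvature, vanishes. If integration deforms to a trace, then the volume form $\epsilon$ satisfies
\begin{equation}\label{volume}
d(\pi\inner\epsilon)=0 .
\end{equation}
The main theorem of \cite{haw2} (Theorem 6.6 there) says that if $\M$ is compact and all three conditions hold, then on the universal cover $\pi=\frac12\Pi^{AB}X_A\wedge X_B$, with constant coefficients and commuting Killing vectors. This is the kind of structure used by Connes and Landi \cite{c-l}.

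The volume condition \eqref{volume} excludes the \Podles\ sphere, although that sphere has a Dirac operator \cite{d-s}. For this reason, Hawkins proposed discarding \eqref{volume}. He solved the resulting problem for surfaces \cite[Thm.~3.1]{haw2} and left it open in higher dimensions, where his proof depends on \eqref{volume} from the first step.

I solve this problem here. The main result (Theorem~\ref{main}) is that on a compact manifold, $\D$ is flat with vanishing metacurvature if and only if the universal cover has the form
\begin{equation}\label{form}
\begin{gathered}
\Mt=N\times H_1\times\dots\times H_k,\qquad g=g_N+\sum_{i=1}^k f_i^2\,g_i,\\
\pi=\sum_{i=1}^k\pi_i+\tfrac12\Pi^{AB}X_A\wedge X_B .
\end{gathered}
\end{equation}
Each $(H_i,g_i)$ is an irreducible Hermitian symmetric space of compact type and $\pi_i$ is its Bruhat--Poisson structure. The $f_i$ are positive functions on $N$, and the $X_A$ are commuting Killing vectors that preserve every $\pi_i$. The volume condition holds exactly when $k=0$. So both of Hawkins' theorems are special cases, and his volume condition is redundant whenever $\pi_2(\M)$ is finite. The theorem also holds for complete manifolds on which the curvature, $\pi$, and their covariant derivatives are bounded. Finally, every structure \eqref{form} comes from a formal deformation of differential forms.

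The closest work since \cite{haw2} is the following. Boucetta \cite{bou} constructed flat metric contravariant connections from antisymmetric solutions of the classical Yang--Baxter equation. Boucetta and Saassai \cite{b-s} proved a local converse near regular points of $\pi$. They assume that $\D_\alpha=0$ for $\alpha\in\ker\pi$ and that a tensor whose derivative is the metacurvature vanishes; the second assumption fails for the \Podles\ sphere. Bahayou and Boucetta \cite{b-b} treated Poisson--Lie groups with invariant metrics, and Beggs and Majid \cite{b-m} studied contravariant connections associated with quasitriangular $r$-matrices. The individual factors $H_i$ are not new as examples. Their quantizations have differential calculi of classical dimension by Heckenberger and Kolb \cite{h-k}, and these calculi carry quantum metrics \cite{bgko}. The new point is that nothing else can occur, although no symmetry, complex structure, or regularity of $\pi$ is assumed.

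The rest of this section fixes notation and recalls background. In Section~\ref{transport}, I introduce a tensor $\Theta$ that obstructs writing $\pi$ as a sum of products of Killing vectors. In Section~\ref{realizations}, I use Hawkins' method of symplectic realizations and bounded polynomials to produce local Killing vectors. He applies this method to $\pi$, which is no longer polynomial without \eqref{volume}; I apply it to $\Theta$ and the Riemann tensor. Section~\ref{algebra} contains two algebraic lemmata, the first of which extracts complex structures from $\Theta$. The main theorem is proved in Section~\ref{Riemannian}, except for the construction of deformations, which is in Section~\ref{converse}. Section~\ref{examples} gives examples.

\subsection{Notation}
$\M$ is a connected $n$-dimensional manifold with Riemannian metric $g=\langle\,\cdot\,,\cdot\,\rangle$, Levi-Civita connection $\nabla$, and curvature $R$. Vectors and covectors are identified using $g$. An endomorphism $B$ acts on tensors as a derivation, written $B\cdot\tau$, so the Lie derivative is $\Lie_X\tau=\nabla_X\tau-(\nabla X)\cdot\tau$. Repeated indices are summed, except for those that label the factors of a product or the summands of a direct sum.

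$\X(U)$ is the Lie algebra of vector fields on $U$. Its tensor powers are taken over $\R$, and $X\wedge Y=X\otimes Y-Y\otimes X$. For $r$ in the tensor square of a Lie algebra,
\[
\CYB(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}] .
\]

\subsection{Bruhat--Poisson Structures}\label{Bruhat}
Let $H$ be a simply connected irreducible Hermitian symmetric space of compact or noncompact type, with complex structure $J$. I use the following standard facts \cite{hel}. The Lie algebra $\ka$ of Killing vectors is simple. It consists of holomorphic vector fields and preserves all parallel tensors. The isotropy algebra at a point acts irreducibly, coincides with the holonomy algebra, and has center $\R J$.

Suppose that $H$ is compact. Choose an invariant inner product on $\ka$, with orthonormal basis $\{X_A\}$. Choose also a maximal abelian subalgebra $\ta\subset\ka$ and a system of positive roots, and let $\n\subset\ka_\co$ be the sum of the positive root spaces. Define $I:\ka\to\ka$ to be $0$ on $\ta$, and $\pm i$ on the positive and negative root spaces. Then $\n=\{IX+iX\mid X\in\ta^\perp\}$. The vector fields $\ka+J\ka$ form a copy of $\ka_\co$, and those in $\n$ have exactly one common zero.

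\begin{definition}
A \emph{Bruhat--Poisson structure} on $H$ is a bivector field of the form $(JX_A+IX_A)\otimes X_A$.
\end{definition}

These are the structures of Soibelman \cite{soi} and Lu and Weinstein \cite{l-w}, written as a multiple of the inverse K\"ahler form plus an $r$-matrix bivector (see \cite{krr}). The inner product and the signs of $I$ and $J$ are arbitrary, so the definition includes all nonzero multiples. For $H=S^2$ it gives the Poisson structure of the standard \Podles\ sphere.

\subsection{Deformations and Previous Results}\label{previous}
For a bivector field $\pi$, write $\#\alpha=\pi(\alpha,\cdot\,)$ and $\{f,h\}=\pi(df,dh)$. A \emph{contravariant connection} is an operation $\D_\alpha\beta$ on $1$-forms that is tensorial in $\alpha$ and satisfies $\D_\alpha(f\beta)=f\D_\alpha\beta+(\#\alpha)(f)\beta$. It extends to all tensors. It is \emph{torsion-free} if
\[
\D_{df}dh-\D_{dh}df=d\{f,h\} .
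\]
There is a unique torsion-free contravariant connection with $\D g=0$, the \emph{metric} one. It depends linearly on $\pi$, and it exists whether or not $\pi$ is Poisson. It is \emph{flat} if $[\D_{df},\D_{dh}]=\D_{d\{f,h\}}$.

Let $\pi$ be Poisson, and let $\D$ be flat and torsion-free. By \cite[Sec.~2]{haw2}, the formula $\{f,\sigma\}=\D_{df}\sigma$ extends uniquely to a graded antisymmetric biderivation of $\Omega^*(\M)$, of degree $0$, for which $d$ is a derivation. The \emph{metacurvature} is the tensor defined by
\[
M(df,\beta,\gamma)=\{f,\{\beta,\gamma\}\}-\{\{f,\beta\},\gamma\}-\{\{f,\gamma\},\beta\}
\]
for $1$-forms $\beta$ and $\gamma$.

\begin{definition}
A Poisson structure is \emph{weakly compatible} with $g$ if the metric contravariant connection is flat and has $M=0$. The triple $(\M,g,\pi)$ is \emph{bounded} if $g$ is complete and $\nabla^jR$ and $\nabla^j\pi$ are bounded for each $j\ge0$.
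\end{definition}

Every compact example is bounded, and so is every covering of a bounded example.

By a \emph{formal deformation} of $\Omega^*(\M)$, I mean an associative, graded, $\co[[\hbar]]$-bilinear product $\star$ on $\Omega^*(\M,\co)[[\hbar]]$ that reduces to $\wedge$ modulo $\hbar$ and for which $d$ is a derivation. Its graded commutator is $i\hbar\{\sigma,\rho\}+O(\hbar^2)$, and this bracket defines a Poisson structure and a contravariant connection. Hawkins proved, for a more general class of deformations, that this connection is flat and torsion-free with $M=0$ \cite[Thms.~2.1 and 2.3]{haw2}.

\section{Killing Transport}\label{transport}
In this section $\pi$ is any bivector field and $\D$ is its metric contravariant connection.

Let $\iso:=T\M\oplus\so(T\M)$. An element $\xi=(v,B)$ of the fiber over $x$ differentiates tensor fields at $x$ by $\xi\cdot\tau:=\nabla_v\tau-B\cdot\tau$. Kostant's connection \cite{kos} on $\iso$ is
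\[
\tnabla_w(v,B):=\bigl(\nabla_wv-Bw,\ \nabla_wB-R(w,v)\bigr).
\]
Its parallel sections are exactly the $1$-jets $\tilde X:=(X,\nabla X)$ of Killing vectors. In particular, if the Killing vectors $X_A$ on a connected open set are linearly independent over $\R$, then the $\tilde X_A$ are independent at every point. The Ricci and Bianchi identities give
\begin{gather}
\nabla_w(\xi\cdot\tau)=(\tnabla_w\xi)\cdot\tau+(\xi\cdot\nabla\tau)(w),\label{Leibniz}\\
\widetilde R(w,z)\,\xi=\bigl(0,(\xi\cdot R)(w,z)\bigr),\label{curvature}
\end{gather}
where $\widetilde R$ is the curvature of $\tnabla$.

Since $\D g=0$, we have $\D_a=\nabla_{\#a}-\Gamma_a$ with $\Gamma_a$ antisymmetric. Thus $\D$ is a section of $T\M\otimes\iso$, with $\D_a=(\#a,\Gamma_a)$. I differentiate it using $\nabla$ on the first factor and $\tnabla$ on the second.

\begin{lem}\label{Theta.lem}
There is a symmetric $\so(T\M)$-valued $2$-tensor $\Theta$, which is a linear expression in $\nabla^2\pi$ and $R\otimes\pi$, such that
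\begin{equation}\label{Theta}
(\tnabla_a\D)_b+(\tnabla_b\D)_a=\bigl(0,\Theta(a,b)\bigr).
\end{equation}
For any tensor field $\tau$, the tensors $\D\nabla\tau$ and $\nabla\D\tau$ satisfy
\begin{equation}\label{commutator}
(\D_a\nabla_b-\nabla_b\D_a)\tau+(\D_b\nabla_a-\nabla_a\D_b)\tau=\Theta(a,b)\cdot\tau .
\end{equation}
\end{lem}
\begin{proof}
Apply the torsion condition to functions whose Hessians vanish at a given point. This gives
\[
(\nabla_w\pi)(a,b)=\langle\Gamma_aw,b\rangle-\langle\Gamma_bw,a\rangle ,
\]
and cyclic permutation expresses $\Gamma$ linearly in terms of $\nabla\pi$. The first component of $(\tnabla_w\D)_a$, paired with $b$, is $(\nabla_w\pi)(a,b)-\langle\Gamma_aw,b\rangle=-\langle\Gamma_bw,a\rangle$. This is antisymmetric in $w$ and $a$, so \eqref{Theta} defines $\Theta$. By \eqref{Leibniz}, $\nabla_a\D_b\tau=(\tnabla_a\D)_b\cdot\tau+\D_b\nabla_a\tau$. Symmetrizing gives \eqref{commutator}.
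\end{proof}

In a Bruhat--Poisson structure, only one factor of each product is a Killing vector. The next definition allows for this. The antisymmetric case is Boucetta's construction \cite{bou}.

\begin{definition}
Let $U\subseteq\M$ be open and connected, and let $r=Y^A\otimes X_A\in\X(U)\otimes\X(U)$, where the $X_A$ are Killing vectors. Write $s:=r+r_{21}=Z_\nu\otimes Z'_\nu$. I call $r$ a \emph{presentation} if
\begin{equation}\label{jet}
Z_\nu(x)\otimes j^1_xZ'_\nu=0\qquad\text{for all }x\in U,
\end{equation}
where $j^1_x$ denotes the $1$-jet. In that case $x\mapsto Y^A(x)\otimes X_A(x)$ is a bivector field, and $r$ is a presentation \emph{of} this bivector field.
\end{definition}

Let $m$ denote the exterior product of any number of differential forms, and let vector fields act on forms by Lie derivatives.

\begin{lem}\label{presentation}
Let $r=Y^A\otimes X_A$, where the $X_A$ are linearly independent Killing vectors on $U$. Then $r$ is a presentation of $\pi$ if and only if $\D=Y^A\otimes\tilde X_A$. In that case:
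\begin{enumerate}
\item $r$ is the only presentation of $\pi$ on $U$.
\item $(0,\Theta(a,b))=(\Lie_{Y^A}g)(a,b)\,\tilde X_A$.
\item If $\Theta=0$, then $r$ is antisymmetric.
\item $m\circ s=0$, and the bracket of forms is $\{\sigma,\rho\}=m\circ r(\sigma\otimes\rho)$. It satisfies
\[
\{\sigma,\{\rho,\lambda\}\}-(-1)^{\deg\sigma\deg\rho}\{\rho,\{\sigma,\lambda\}\}-\{\{\sigma,\rho\},\lambda\}
=m\circ\CYB(r)(\sigma\otimes\rho\otimes\lambda).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The operators $\D_\alpha=\alpha(Y^A)\Lie_{X_A}$ annihilate $g$. With $\{f,h\}=Y^A(f)X_A(h)$, they satisfy
\[
\D_{df}dh-\D_{dh}df-d\{f,h\}=-Z_\nu(h)\,d(Z'_\nu f).
\]
The right side vanishes for all $f$ and $h$ if and only if \eqref{jet} holds. This proves the equivalence. The $1$-jets of independent Killing vectors are pointwise independent, so $\D$ determines $r$; this is (1). Statement (2) follows from \eqref{Theta} and $\tnabla\tilde X_A=0$.

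If $\Theta=0$, then (2) shows that every $Y^A$ is a Killing vector. We may then take the $Z'_\nu$ to be independent Killing vectors, and \eqref{jet} gives $Z_\nu=0$. This is (3).

The map $m\circ s$ is a biderivation for which $d$ is a derivation. By \eqref{jet} it vanishes when one argument is a function, so it vanishes identically. Hence $m\circ r$ is graded antisymmetric and has all the defining properties of the bracket. The left side of the identity in (4) is $m$ composed with
\[
(r_{12}+r_{13})r_{23}-(r_{21}+r_{23})r_{13}-(r_{13}+r_{23})r_{12}.
\]
Since $m\circ r_{21}=-m\circ r_{12}$, this is $m\circ\CYB(r)$.
\end{proof}

Let $\h_x\subseteq\so(T_x\M)$ be the span of the values of $\Theta$ at $x$. If $\{B_p\}$ is a basis of $\h_x$, then
\begin{equation}\label{BS}
\Theta(a,b)=\langle S_pa,b\rangle B_p
\end{equation}
for unique symmetric operators $S_p$. Let $\s_x$ be their span.

\begin{lem}\label{L.lem}
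Let $r=Y^A\otimes X_A$ be a presentation of $\pi$, with the $X_A$ independent.
\begin{enumerate}
\item The tensor $L:=\nabla Z_\nu\otimes\nabla Z'_\nu$ is unchanged if $\nabla$ is replaced by any other connection, and $2L=B_p\otimes S_p+S_p\otimes B_p$.
\item $\Theta$ satisfies the Bianchi identity
\begin{equation}\label{Bianchi}
\langle\Theta(a,b)c,d\rangle+\langle\Theta(a,c)d,b\rangle+\langle\Theta(a,d)b,c\rangle=0 .
\end{equation}
\item Let $\tau$ be a tensor field invariant under every $X_A$. Then $\h_x$ annihilates $\tau(x)$. Moreover, $\tau$ is invariant under every $Y^A$ if and only if $\s_x$ annihilates $\tau(x)$ for all $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Changing the connection adds terms in which $Z_\nu$ or $Z'_\nu$ is not differentiated. These vanish by \eqref{jet} and the symmetry of $s$. In coordinates, differentiating $Z^b_\nu\,\partial_cZ'^{\,d}_\nu=0$ gives
\[
\partial_aZ^b_\nu\;\partial_cZ'^{\,d}_\nu=-Z^b_\nu\;\partial_a\partial_cZ'^{\,d}_\nu .
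\]
So $L(a,b;c,d):=\langle\nabla_aZ_\nu,b\rangle\langle\nabla_cZ'_\nu,d\rangle$ is symmetric in $a,c$. By the symmetry of $s$, it is also symmetric in $b,d$.

Let $\tau$ be invariant under the $X_A$. Using \eqref{jet} again,
\begin{equation}\label{tau}
\tilde X_A\otimes\Lie_{Y^A}\tau=(Z_\nu,\nabla Z_\nu)\otimes\Lie_{Z'_\nu}\tau=-(0,\nabla Z_\nu)\otimes(\nabla Z'_\nu)\cdot\tau .
\end{equation}
For $\tau=g$, this and Lemma~\ref{presentation}(2) give
\begin{equation}\label{Theta.L}
\langle\Theta(a,b)c,d\rangle=L(c,d;a,b)+L(c,d;b,a).
\end{equation}
Each term on the right is symmetric in two of $b,c,d$. Antisymmetrizing in these three arguments proves \eqref{Bianchi}.

Split each of the two endomorphism factors of $L$ into symmetric and antisymmetric parts. By \eqref{Theta.L}, the part that is symmetric in both factors vanishes, and the two mixed parts are $\frac12B_p\otimes S_p$ and $\frac12S_p\otimes B_p$. The remaining part is $\frac12\bigl(L(a,b;c,d)+L(b,a;d,c)\bigr)$. It is antisymmetric in $a,b$ and symmetric in $a,c$, so it vanishes. This proves (1).

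By Lemma~\ref{presentation}(2), each $(0,B_p)$ is a linear combination of the $\tilde X_A(x)$, so $B_p\cdot\tau(x)=0$. Equation \eqref{tau} now reads $\tilde X_A\otimes\Lie_{Y^A}\tau=-\frac12(0,B_p)\otimes S_p\cdot\tau$, and (3) follows.
\end{proof}

\section{Realizations}\label{realizations}
In this section $\pi$ is Poisson and weakly compatible with $g$. The aim is to show that presentations exist locally on a dense open set.

Every point of $\M$ is in the image of a Poisson submersion $\varphi:\bar\M\to\M$ from a symplectic manifold \cite{wei}. Let $\bar\pi$ be the Poisson bivector of $\bar\M$. Lemmas 5.1, 5.3 and 5.6 of \cite{haw2}, which do not use the volume condition, give the following. Around any point of $\bar\M$ there are coordinates $z^\lambda$, the first $n$ of which I denote by $x^a$, such that with $\theta_\lambda:=\#^{-1}\partial_\lambda$:
\begin{enumerate}
\item The forms $\theta_1,\dots,\theta_n$ are an orthonormal frame of $\varphi^*T^*\M\subseteq T^*\bar\M$. In this frame, $\D$ acts on the components of tensors pulled back from $\M$ by $\D_a=\partial/\partial x^a$.
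\item Every component $\bar\pi^{\lambda\mu}$ is a polynomial of degree at most $2$ in the $x^a$, with coefficients that depend smoothly on the other coordinates.
\end{enumerate}
(In Hawkins' terminology this is a flat foliated chart. The frame is made orthonormal by a linear change of the $x^a$ that depends on the other coordinates.)

\begin{prop}\label{parallel}
If $(\M,g,\pi)$ is bounded, then $\D\nabla^jR=0$ and $\D\nabla^j\Theta=0$ for all $j\ge0$.
\end{prop}
\begin{proof}
Call a function on the chart \emph{polynomial} if it is polynomial in the $x^a$. The frame dual to $\theta_\lambda$ is $e^\mu=-\#dz^\mu=\bar\pi^{\lambda\mu}\partial_\lambda$. These vector fields send polynomials to polynomials, raising the degree by at most $2$. The Jacobi identity gives
\[
d\theta_\kappa(e^\lambda,e^\mu)=-\theta_\kappa([e^\lambda,e^\mu])=\partial_\kappa\bar\pi^{\lambda\mu},
\]
which is polynomial.

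Let $\varpi=(\varpi_{ab})$ be the connection form of $\varphi^*\nabla$ in the frame $\theta_a$. It is antisymmetric and satisfies $d\theta_a=-\varpi_{ac}\wedge\theta_c$. These equations determine the functions $\varpi_{ab}(e^\lambda)$ as constant linear combinations of the $d\theta_c(e^\lambda,e^\mu)$, so they are polynomial. Therefore the components $(d\varpi+\varpi\wedge\varpi)(e^a,e^b)$ of $R$ are polynomial. Also, if a tensor $\tau$ on $\M$ has polynomial components, then so does
\[
\nabla_b\tau=e^b(\tau)+\varpi(e^b)\cdot\tau .
\]

To compute $\Theta$, note that in components
\[
(\D_a\nabla_b-\nabla_b\D_a)\tau=\bigl([\partial_a,e^b]-\varpi_{ac}(e^b)\partial_c\bigr)\tau+\partial_a\bigl(\varpi(e^b)\bigr)\cdot\tau .
\]
Here
\[
[\partial_a,e^b]=d\theta_a(e^\lambda,e^b)\,\partial_\lambda=-\varpi_{ab}(e^\lambda)\,\partial_\lambda+\varpi_{ac}(e^b)\,\partial_c ,
\]
so the first term is antisymmetric in $a,b$. By \eqref{commutator},
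\[
\Theta_{ab}=\partial_a\bigl(\varpi(e^b)\bigr)+\partial_b\bigl(\varpi(e^a)\bigr),
\]
which is polynomial.

Let $\tau$ be $\nabla^jR$ or $\nabla^j\Theta$. Its components are polynomials whose degree is bounded in terms of $j$ alone. Hence $\D^q\tau=0$ on $\M$ for some $q$. Regard $\tau$ as a vector-valued function on the orthonormal frame bundle of $\M$. On that bundle, $\D_a$ is a vector field whose projection to $\M$ has bounded length. It is complete, because $\M$ is complete and the fibers are compact. Along each of its integral curves $\tau$ is a bounded polynomial on $\R$, and therefore constant.
\end{proof}

For a connected open set $U$, let $\g_U$ be the Lie algebra of Killing vectors on $U$ that preserve $\Theta$.

\begin{cor}\label{exist}
If $(\M,g,\pi)$ is bounded, then each point of a dense open subset of $\M$ has a neighborhood $U$ on which $\pi$ has a presentation $Y^A\otimes X_A$, with $\{X_A\}$ a basis of $\g_U$.
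\end{cor}
\begin{proof}
This is Nomizu's argument \cite{nom}. Let $W_x\subseteq\iso_x$ consist of the $\xi$ with $\xi\cdot\nabla^jR=0$ and $\xi\cdot\nabla^j\Theta=0$ for all $j$. Its dimension is upper semicontinuous, hence locally constant on a dense open set. There $W$ is locally defined by finitely many equations of constant rank, so it is a smooth subbundle. It is preserved by $\tnabla$ because of \eqref{Leibniz}, and it is flat because of \eqref{curvature}. Over a simply connected $U$, its parallel sections are exactly the $\tilde X$ with $X\in\g_U$. By Proposition~\ref{parallel}, $\D$ is a section of $T\M\otimes W$. So $\D=Y^A\otimes\tilde X_A$, and Lemma~\ref{presentation} applies.
\end{proof}

\section{Algebraic Lemmata}\label{algebra}
\subsection{Complex Structures}
Let $V$ be a Euclidean space with orthonormal basis $\{e_a\}$, and let $\Theta:V\times V\to\so(V)$ be symmetric and bilinear. Define $\h$ and $\s$ as in \eqref{BS}, and define the \emph{trace} of $\Theta$ to be $T:=\Theta(e_a,e_a)$.

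\begin{lem}\label{complex}
Suppose that $\Theta$ satisfies \eqref{Bianchi} and is annihilated by $\h$. Then $\h$ is a Lie algebra, and there are decompositions
\[
V=V_0\oplus V_1\oplus\dots\oplus V_k,\qquad\h=\h_1\oplus\dots\oplus\h_k,
\]
unique up to the order of the summands with $i\ge1$, such that the $V_j$ are orthogonal and $\h_i\subseteq\so(V_i)$ is nonzero and acts irreducibly on $V_i$. The tensor $\Theta$ is the sum of its restrictions to $V_1,\dots,V_k$. On $V_i$, the trace $T$ is a positive multiple of a complex structure $J_i$, which spans the center of $\h_i$. Finally,
\[
\s=J_1\h_1\oplus\dots\oplus J_k\h_k .
\]
In particular, $T=0$ implies $\Theta=0$.
\end{lem}
\begin{proof}
For $B\in\h$ we have $[B,\Theta(a,b)]=\Theta(Ba,b)+\Theta(a,Bb)$. So $\h$ is a Lie algebra and $T$ is central in it. Let $V_0$ be the space of vectors annihilated by $\h$, and split $V_0^\perp$ into orthogonal irreducible submodules $V_i$. If $c,d\in V_i$ and $b\perp V_i$, then the last two terms of \eqref{Bianchi} vanish. Hence $\Theta(a,b)$ is zero on $V_i$ if $b\perp V_i$, and likewise if $a\perp V_i$. This splits $\Theta$ and $\h$. The modules $V_i$ are therefore pairwise inequivalent, which gives uniqueness.

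We may now assume that $V$ is irreducible and $\h\ne0$. Take the basis $B_p$ to be orthonormal for the inner product $-\tr(BB')$, and define a linear map $S:\h\to\s$ by $S(B_p)=S_p$. It is the adjoint of $\Theta:S^2V\to\h$, so it is bijective and $\h$-equivariant. Identity \eqref{Bianchi} reads
\[
\langle S_pa,b\rangle B_pc-\langle S_pa,c\rangle B_pb+\langle B_pb,c\rangle S_pa=0 .
\]
Putting $a=b=e_d$ and summing gives $T=B_pS_p+S_pB_p$. Since $[B_p,S_p]=S([B_p,B_p])=0$, we get $B_pS_p=S_pB_p=\frac12T$. Putting instead $b=e_d$ and $c=Be_d$, for $B\in\h$, gives $S(B)=-2B_pBS_p$. Average this equation with its transpose:
\begin{align*}
-S(B)&=B_pBS_p+S_pBB_p\\
&=B_pS_pB+BS_pB_p+[B_p,[B,S_p]]=TB+S(CB),
\end{align*}
where $C:=-\sum_p(\ad B_p)^2$. Thus
\[
S\bigl((1+C)B\bigr)=-TB .
\]
The operator $C$ on $\h$ is positive semidefinite, so $1+C$ is invertible. It follows that $T\ne0$ and $\s=T\h$. If $B$ is central, then $TB$ is symmetric and commutes with $\h$, so it is a scalar. Taking $B=T$ shows that $T$ is a positive multiple of a complex structure, and then every central $B$ is a multiple of $T$.
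\end{proof}

\subsection{The Yang--Baxter Equation}
Let $\g=\g_0\oplus\ka$ be a direct sum of finite-dimensional real Lie algebras, where $\ka=\ka_1\oplus\dots\oplus\ka_k$ with each $\ka_i$ simple. Let $t=\sum t_i$, where $t_i\in\ka_i\otimes\ka_i$ is a nonzero multiple of the inverse Killing form, taken to be positive definite if $\ka_i$ is compact. Consider the equation
\begin{equation}\label{YB}
\CYB(u)=[t_{12},t_{13}],\qquad u\in\wedge^2\g .
\end{equation}
Both sides lie in $\wedge^3\g$. For compact $\ka$, define $\ta$, $\n$ and $I$ as in Section~\ref{Bruhat}.

\begin{lem}\label{YB.lem}
Suppose that $u$ solves \eqref{YB} and that its orbit under inner automorphisms of $\g$ is bounded. Then $\ka$ is compact, and
\begin{equation}\label{solution}
u=(I\otimes1)t+\Pi,\qquad\Pi\in\wedge^2(\mathfrak a\oplus\ta),
\end{equation}
for some choice of $\ta$ and positive roots and some abelian subalgebra $\mathfrak a\subseteq\g_0$. Conversely, for compact $\ka$, every $u$ of the form \eqref{solution} solves \eqref{YB}.
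\end{lem}

For $\g$ compact and simple, this is Soibelman's classification \cite{soi}. I include a proof of that part in order to cover several simple factors.

\begin{proof}
If a vector has a bounded orbit, then the span of that orbit carries an invariant inner product. I use this three times.

The component of $u$ in $\wedge^2\ka_i$ solves \eqref{YB} for $t_i$, so it is nonzero. If $\ka_i$ were noncompact, it would have no nontrivial orthogonal representation, so this component would be invariant. But $\wedge^2\ka_i$ has no nonzero invariants. Hence $\ka$ is compact.

Regard $u$ and $t$ as maps $\g^*\to\g$ by contracting the second factor. Then \eqref{YB} says
\begin{equation}\label{YB2}
[u\xi,u\eta]-u[\xi,\eta]_u=[t\xi,t\eta],\qquad[\xi,\eta]_u:=\ad^*_{u\xi}\eta-\ad^*_{u\eta}\xi .
\end{equation}
Both $\ka^*$ and $\g_0^*$ are closed under $[\,\cdot\,,\cdot\,]_u$. Identify $\ka^*$ with $\ka$ using $t$. The components of $u$ are an antisymmetric map $Q:\ka\to\ka$, a map $\mu:\ka\to\g_0$ together with $-\mu^*:\g_0^*\to\ka$, and a bivector $v\in\wedge^2\g_0$.

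\emph{The component $Q$.} By \eqref{YB2}, $X\mapsto QX+iX$ is an isomorphism from $(\ka,[\,\cdot\,,\cdot\,]_u)$ onto a real subalgebra $\bo\subset\ka_\co$ that is complementary to $\ka$. Let $K\subset K_\co$ be the adjoint groups. The subgroup generated by $\bo$ acts isometrically on $K_\co/K$ with an open orbit, so it acts transitively. By counting dimensions, no nonzero element of $\bo$ has a zero on $K_\co/K$. If $\bo$ had a nonzero semisimple subalgebra, it would contain the generator of a compact one-parameter group, and that group would have a fixed point. So $\bo$ is solvable, and it lies in a Borel subalgebra $\ta_\co\oplus\n$.

Since $Q$ is antisymmetric, $\bo$ is its own orthogonal complement for the imaginary part of the complexified inner product. The orthogonal complement of $\ta_\co\oplus\n$ is $\n$, so $\n\subseteq\bo$. This means that $Q=I$ on $\ta^\perp$, and hence $Q\ta\subseteq\ta$. No root vanishes on $(Q+i)\ta$, so $[\bo,\bo]=\n$. Equivalently, $[\ka,\ka]_u=\ta^\perp$.

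\emph{The component $\mu$.} By \eqref{YB2}, $\mu$ is a homomorphism from $(\ka,[\,\cdot\,,\cdot\,]_u)$ to $\g_0$. Its image $\mathfrak m$ is therefore solvable. Each element of $\mathfrak m$ has a bounded orbit under inner automorphisms of $\g_0$, so $\mathfrak m$ has an invariant inner product. A solvable Lie algebra with an invariant inner product is abelian. Thus $\mu$ vanishes on $\ta^\perp$, and $\mu^*$ takes values in $\ta$.

\emph{The component $v$.} We have $\CYB(v)=0$. So the image $\mathfrak v$ of $v$ is a subalgebra, on which $\omega:=v^{-1}$ is a nondegenerate $2$-cocycle. The top exterior power of $v$ has a bounded orbit, so inner automorphisms of $\mathfrak v$ have determinant $1$. By Cramer's rule, $\omega$ also has a bounded orbit under them. Choose an invariant inner product on the span of this orbit; then $\omega\perp\mathfrak v\cdot\omega$. Cartan's formula gives $\mathfrak v\cdot\omega=d\mathfrak v^*$, which is a submodule. Its orthogonal complement is a submodule containing $\omega$, and thus contains $\mathfrak v\cdot\omega$. Hence $d\mathfrak v^*=0$, and $\mathfrak v$ is abelian.

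It remains to show that $\mathfrak a:=\mathfrak m+\mathfrak v$ is abelian. For $\xi,\eta\in\g_0^*$, the $\ka$-component of \eqref{YB2} gives $\mu^*[\xi,\eta]_u=0$, because $\ta$ is abelian. This says that $\mathfrak m$ annihilates $v$, so $[\mathfrak m,\mathfrak v]\subseteq\mathfrak v$. For $X\in\mathfrak m$ and $Z\in\mathfrak v$, it follows that $e^{\lambda\ad Z}X=X+\lambda[Z,X]$. This is bounded in $\lambda$, so $[Z,X]=0$. We have proved \eqref{solution}.

For the converse, $(I\otimes1)t$ solves \eqref{YB2} because
\[
[IX,IY]-I([IX,Y]+[X,IY])=[X,Y],
\]
as one checks on $\ta$ and on root vectors. Adding $\Pi$ does not change $\CYB$, since $\mathfrak a\oplus\ta$ is abelian and annihilates $(I\otimes1)t$.
\end{proof}

\section{Riemannian Manifolds}\label{Riemannian}
Until Theorem~\ref{main}, $(\M,g,\pi)$ is bounded and weakly compatible.

\subsection{Local Structure}
On the dense open set of Corollary~\ref{exist}, Lemma~\ref{L.lem} shows that $\Theta$ satisfies the hypotheses of Lemma~\ref{complex} at each point. Let $p_j$ be the orthogonal projection onto $V_j$, and extend $J_i$ by zero, so that $J_i^2=-p_i$.

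Let $\M_0$ be the smaller dense open set on which the dimensions of $\h_x$ and of its center are also locally constant. There, the products of pairs of central elements span a smooth bundle $\bigoplus_{i\ge1}\R p_i$. The $p_i$ are the spectral projections of a generic local section of this bundle, so they are smooth. Since $J_i$ is the normalization of $Tp_i$, it is smooth as well.

\begin{lem}\label{local}
Each point of $\M_0$ has a neighborhood $U=U_0\times U_1\times\dots\times U_k$ with $V_j=TU_j$ and
\[
g=g_0+\sum_{i\ge1}f_i^2g_i,
\]
where $g_j$ is a metric on $U_j$ and $f_i$ is a positive function on $U_0$. For $i\ge1$, $(U_i,g_i,J_i)$ is locally Hermitian symmetric, and $\h_i$ consists of derivatives of Killing vectors of $g_i$ at their zeros. Moreover, $L=\sum_{i\ge1}L_i$, where $L_i$ is a nonzero parallel tensor on $U_i$. Each $X_A$ and each $Y^A$ is a sum of vector fields on the factors.
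\end{lem}
\begin{proof}
The $p_j$ and $J_i$ are constructed from $g$ and $\Theta$, so $\g_U$ preserves them. By Lemma~\ref{complex}, they commute with $\s$. By Lemma~\ref{L.lem}(3), the $Y^A$ preserve them too. For $q\notin\{j,l\}$, the tensor
\[
\tau(a,b):=p_q[p_ja,p_lb]
\]
is therefore invariant under all the $X_A$ and $Y^A$. The other direction of Lemma~\ref{L.lem}(3) shows that $\s$ annihilates $\tau$. Now $\s$ contains $p_i=-J_i^2$ for $i\ge1$, and
\[
p_i\cdot\tau=(\delta_{iq}-\delta_{ij}-\delta_{il})\,\tau .
\]
Take $i=q$ if $q\ge1$, and $i=j$ if $q=0$. In both cases the coefficient is nonzero, so $\tau=0$. Thus every sum of the distributions $V_j$ is integrable, which gives the product decomposition; I take the factors to be connected. The $X_A$ and $Y^A$ preserve each $V_j$, so they are sums of vector fields on the factors.

Fix $i\ge1$, and let $\mathfrak q_i\subseteq\g_U$ consist of the elements that are vector fields on $U_i$ alone. Given $x\in U$ and $B\in\h_i$ at $x$, Lemma~\ref{presentation}(2) provides $X\in\g_U$ with $\tilde X(x)=(0,B)$. All components of $X$ vanish at $x$, so $X$ is tangent to the copy of $U_j$ through $x$. For $j\ne i$, its restriction to that copy is a Killing vector with zero $1$-jet, and hence vanishes. So $X\in\mathfrak q_i$.

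The $1$-jets of elements of $\mathfrak q_i$ span a $\tnabla$-parallel subbundle. We have just seen that it contains the section $(0,J_i)$. So it also contains $\tnabla_w(0,J_i)=(-J_iw,\nabla_wJ_i)$. Hence $\mathfrak q_i$ spans every tangent space of $U_i$, and its isotropy algebras act irreducibly.

The metric is block diagonal and $\mathfrak q_i$-invariant. So for $j\ne i$, the $V_j$ block is independent of the point of $U_i$. The $V_i$ block is then a family of $\mathfrak q_i$-invariant metrics on $U_i$, parametrized by $U_0$. By irreducibility, these are constant multiples of one another. This gives the form of $g$.

By Lemmas \ref{L.lem}(1) and \ref{complex}, $L$ is a sum of nonzero tensors $L_i\in\End(V_i)\otimes\End(V_i)$. Computing $L$ in product coordinates shows that $L_i$ is pulled back from $U_i$. So is $J_i$, because $Tp_i$ is a contraction of $2L_i$. The covariant derivatives on $(U_i,g_i)$ of $J_i$, of $L_i$, and of the curvature are $\mathfrak q_i$-invariant tensors of odd rank. They are annihilated by $J_i$, which acts invertibly on tensors of odd rank. So they vanish.
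\end{proof}

\subsection{Global Structure}
I now work on the universal cover $\Mt$. As in \cite{haw2}, identities between continuous tensors need only be checked over a dense set, which here is $\M_0$.

\begin{lem}\label{splitting}
We have $\Mt=N\times H_1\times\dots\times H_k$ and $g=g_N+\sum f_i^2g_i$, where the $f_i$ are positive functions on $N$ and each $(H_i,g_i,J_i)$ is an irreducible Hermitian symmetric space of compact or noncompact type. Over $\M_0$, this agrees with the decomposition in Lemma~\ref{local}.
\end{lem}
\begin{proof}
By Lemma~\ref{local}, the $\mathrm O(n)$-orbit of the components of $\Theta$ is locally constant on $\M_0$. So every invariant polynomial in $\Theta$ has zero differential on a dense set, and is constant on $\M$. Invariant polynomials separate the orbits of a compact group, so the components of $\Theta$ lie in a single orbit. The frames in which $\Theta$ has given components thus form a principal bundle, whose structure group permutes the pairs $(V_i,J_i)$. Hence the $p_j$ and $J_i$ extend smoothly over $\Mt$. So does $L$, by the formula in Lemma~\ref{L.lem}(1). The components of $p_j$ are smooth functions on a finite cover of this compact orbit, and $\nabla\Theta$ is bounded, so $\nabla p_j$ is bounded.

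Let $-\chi_i$ be the $1$-form dual to the mean curvature vector of $V_i$. It is smooth and bounded, and over $\M_0$ it equals $d\log f_i$. So it is closed and vanishes on $V_0^\perp$, and we can define $f_i$ on all of $\Mt$ by $d\log f_i=\chi_i$. Let $g'$ be the metric obtained from $g$ by dividing the $V_i$ block by $f_i^2$ for each $i\ge1$, and let $\nabla'$ be its Levi-Civita connection. The tensors $p_j$, $J_i$, $L$, and the curvature of $g'$ along $V_i$ for $i\ge1$ are $\nabla'$-parallel over $\M_0$, hence everywhere.

The metrics $g$ and $g'$ agree on $V_0$, so $\chi_i$ is also bounded for $g'$. Along a curve of finite $g'$-length, the $f_i$ are therefore bounded, and the curve has finite $g$-length. Thus $g'$ is complete. De Rham's theorem gives the product decomposition, with each $H_i$ Hermitian symmetric. The isotropy algebra of $H_i$ contains $\h_i$ and so acts irreducibly. Hence $H_i$ is either irreducible of compact or noncompact type, or Euclidean.

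Suppose that $H_i$ is Euclidean. If $X=\sum_jX^{(j)}$ is a Killing vector that is a sum of vector fields on the factors, then
\begin{equation}\label{homothety}
\Lie_{X^{(i)}}g_i=-2X^{(0)}(\log f_i)\,g_i .
\end{equation}
So $X^{(i)}$ is a homothety, and in particular it is affine. Define a tensor $\Gamma'$ by $\D_a=\nabla'_{\#a}-\Gamma'_a$. It is bounded for $g$, because $\Gamma$ is bounded and $\nabla-\nabla'$ is built from $g$, the $p_j$, and the $\chi_j$. In a local presentation, $\Gamma'=Y^A\otimes\nabla'X_A$. With all indices referring to Cartesian coordinates on $H_i$, we have $\Gamma'^{\,ab}_d=Y^{Aa}\,\partial_dX_A^b$, and therefore
\[
L^{ab}_{cd}=\partial_c\Gamma'^{\,ab}_d+\partial_d\Gamma'^{\,ba}_c .
\]
By continuity this holds everywhere. On a fixed copy of $H_i$, the left side is constant and the right side consists of derivatives of bounded functions. Averaging over larger and larger balls gives $L_i=0$, a contradiction.
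\end{proof}

Let $\ka_i$ be the Lie algebra of Killing vectors of $H_i$, and let $\g_0$ be the Lie algebra of Killing vectors of $N$ that annihilate every $f_i$. Put
\[
\ka:=\ka_1\oplus\dots\oplus\ka_k,\qquad\g:=\g_0\oplus\ka,\qquad J:=J_1+\dots+J_k .
\]
Then $\g$ is the Lie algebra of all Killing vectors of $\Mt$ that preserve $\Theta$. Indeed, such a vector preserves each $V_j$ and so satisfies \eqref{homothety}, and a homothety of $H_i$ is an isometry. Conversely, $\g$ preserves $g$ and $L$.

The next lemma holds on any warped product of the kind in Lemma~\ref{splitting}.

\begin{lem}\label{model}
Let $t=\sum t_i$, where $t_i$ is a nonzero multiple of the inverse Killing form of $\ka_i$. Then $r^0:=(J\otimes1)t$ is a $\g$-invariant presentation. Its tensor $L$ is a sum of nonzero parallel tensors, one on each $H_i$, and its tensor $\Theta$ takes values in the isotropy algebra of $\ka$. For every $u\in\wedge^2\g$,
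\begin{equation}\label{shift}
\CYB(r^0+u)=\CYB(u)-[t_{12},t_{13}] .
\end{equation}
\end{lem}
\begin{proof}
Let $\ka_i=\mathfrak l\oplus\mathfrak p$ be the Cartan decomposition at a point of $H_i$; it is orthogonal for the Killing form. At that point, elements of $\mathfrak l$ and $J\mathfrak l$ vanish, while elements of $\mathfrak p$ and $J\mathfrak p$ have zero $\nabla'$-derivative. So the only contribution to \eqref{jet} is $J\otimes1+1\otimes J$ applied to a multiple of the inverse metric of $H_i$, and this is zero.

The contribution of $\ka_i$ to $L$ is $JB_p\otimes B^p+B^p\otimes JB_p$, where $B_p$ and $B^p$ are dual bases of $\mathfrak l\subset\so(V_i)$. The operators $JB_p$ are symmetric, so this is nonzero and the corresponding $\Theta$ has values in $\mathfrak l$. It is $\ka_i$-invariant, hence parallel on $H_i$.

The cross terms in $\CYB(r^0+u)$ are
\[
[r^0_{12},u_{13}+u_{23}]+[u_{12}+u_{32},r^0_{13}]+[u_{12}+u_{13},r^0_{23}] ,
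\]
and each of them vanishes because $r^0$ is invariant. Since $\ka$ consists of holomorphic vector fields,
\[
\CYB(r^0)=-[t_{12},t_{13}]+(J\otimes J\otimes1)[t_{12}+t_{13},t_{23}] .
\]
The last term vanishes because $t$ is invariant.
\end{proof}

\begin{lem}\label{difference}
For a suitable $t$, the Poisson structure on $\Mt$ has a presentation $r^0+u$, where $u\in\wedge^2\g$ has a bounded orbit under inner automorphisms and solves \eqref{YB}.
\end{lem}
\begin{proof}
Let $\pi^0$ be the bivector presented by $r^0$, with connection $\D^0$ and tensor $\Theta^0$. At a point, the restrictions of $\Theta$ and $\Theta^0$ to $V_i$ take values in the isotropy algebra $\mathfrak l$. They are $\mathfrak l$-invariant, because $\mathfrak l$ is also the holonomy algebra. By Lemma~\ref{complex}, their traces are nonzero multiples of $J_i$. Scale $t_i$ so that the traces agree. Lemma~\ref{complex}, applied to the difference, gives $\Theta=\Theta^0$ at this point. Both tensors $L$ are $\nabla'$-parallel, so $\Theta=\Theta^0$ everywhere.

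On each neighborhood $U$ of Lemma~\ref{local}, the bivector $\pi-\pi^0$ now has a presentation with $\Theta=0$. By Lemma~\ref{presentation}(3), this presentation is an element $u_U\in\wedge^2\g_U$. To extend it, I use the argument of \cite[Thm.~6.6]{haw2}. Taking $1$-jets in both factors of $u_U$ gives a parallel section $\tilde u$ of $\wedge^2\iso$ over $U$. Its components are $\D-\D^0$ and $\tnabla(\D-\D^0)$, which are defined on all of $\Mt$. So $\tilde u$ extends to a smooth section over $\Mt$, and it is parallel by continuity. Its image is a parallel subbundle of $\iso$, which is flat, again by continuity. This subbundle is spanned by the $1$-jets of global Killing vectors. They preserve $\Theta$ on a dense set, so they belong to $\g$. Hence $\tilde u$ comes from some $u\in\wedge^2\g$, and $r^0+u$ is a presentation of $\pi$.

Since $\Mt$ is complete, $\g$ integrates to a connected group $G$ of isometries. Fix $x\in\Mt$ and give $\g$ the norm $|\tilde X(x)|$. For $\gamma\in G$, the norm of $\gamma_*u$ is $|\tilde u(\gamma^{-1}x)|$. This is bounded, because $\D$ and $\tnabla\D$ are bounded and $\D^0$ is $G$-invariant.

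By \eqref{shift}, $\CYB(r^0+u)=c^{ABC}X_A\otimes X_B\otimes X_C$, where $\{X_A\}$ is a basis of $\g$ and $c$ is totally antisymmetric. By Lemma~\ref{presentation}(4), flatness of $\D$ means that $c^{ABC}X_A(f)X_B(h)\tilde X_C=0$ for all functions $f$ and $h$. So for each $C$, the element $c^{ABC}X_A\otimes X_B$ is a presentation of the zero bivector. It vanishes by Lemma~\ref{presentation}(1). Thus $u$ solves \eqref{YB}.
\end{proof}

\begin{thm}\label{main}
Let $\pi$ be a Poisson structure on a connected Riemannian manifold $(\M,g)$. Suppose that $\M$ is compact, or more generally that $(\M,g,\pi)$ is bounded. The following are equivalent:
\begin{enumerate}
\item The metric contravariant connection is flat and its metacurvature vanishes.
\item For some $k\ge0$, the universal cover is $\Mt=N\times H_1\times\dots\times H_k$, with
\[
g=g_N+\sum_{i=1}^kf_i^2g_i,\qquad\pi=\sum_{i=1}^k\pi_i+\tfrac12\Pi^{AB}X_A\wedge X_B .
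\]
Here $(H_i,g_i)$ is an irreducible Hermitian symmetric space of compact type, $\pi_i$ is a Bruhat--Poisson structure on it with maximal abelian subalgebra $\ta_i$, and $f_i$ is a positive function on $N$. The $\Pi^{AB}$ are constants and the $X_A$ commute. Each $X_A$ is the sum of an element of $\bigoplus\ta_i$ and a Killing vector of $N$ that annihilates every $f_i$.
\item There is a formal deformation of $\Omega^*(\M)$ whose Poisson structure is $\pi$ and whose contravariant connection preserves $g$.
\end{enumerate}
When these hold, the volume condition $d(\pi\inner\epsilon)=0$ is equivalent to $k=0$.
\end{thm}
\begin{proof}
Assume (1), and take $t$ and $u$ from Lemma~\ref{difference}. Changing the signs of both $J_i$ and $t_i$ does not affect $r^0$, so we may take $t_i$ to be positive whenever $\ka_i$ is compact. By Lemma~\ref{YB.lem}, every $H_i$ is compact, and $\pi$ has the presentation
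\begin{equation}\label{final}
r=(J\otimes1)t+(I\otimes1)t+\Pi .
\end{equation}
This is (2).

Assume (2). By Lemma~\ref{model} and the converse part of Lemma~\ref{YB.lem}, formula \eqref{final} defines a presentation of $\pi$ with $\CYB(r)=0$. Lemma~\ref{presentation}(4) then gives (1), and Proposition~\ref{quantize} below gives (3). That (3) implies (1) is Hawkins' result, recalled in Section~\ref{previous}.

Finally, compute the divergence of $\pi$ from \eqref{final}. The first term contributes nothing, because it is parallel along the $H_i$ and the $f_i$ are functions on $N$. For Killing vectors, the divergence of $X\wedge Y$ is $[X,Y]$ up to sign. So $\Pi$ contributes nothing, and the middle term contributes $\pm[IX_A,X_A]$, where $\{X_A\}$ is now an orthonormal basis of $\ka$. The inner product of $[IX_A,X_A]$ with $Z\in\ta$ is $\tr(\ad Z\circ I)=2i\sum_{\alpha>0}\alpha(Z)$. This vanishes for all $Z$ only if $\ka=0$.
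\end{proof}

\begin{cor}
Let $(\M,g,\pi)$ be bounded and weakly compatible. Suppose that the homotopy group $\pi_2(\M)$ has no direct summand $\Z$; for example, suppose it is finite. Then the volume condition holds, and on $\Mt$ the Poisson bivector is a constant combination of products of commuting Killing vectors.
\end{cor}
\begin{proof}
The second homotopy group of each $H_i$ is $\Z$, so $k=0$.
\end{proof}

\begin{cor}\label{bundle}
Every compact weakly compatible $(\M,g,\pi)$ is a flat bundle with fiber $H_1\times\dots\times H_k$ over a compact manifold that satisfies all three of Hawkins' conditions. The projection is a Poisson map and a Riemannian submersion.
\end{cor}
\begin{proof}
A covering transformation preserves $g$ and $\Theta$. So it is the product of an isometry of $N$ and a holomorphic transformation of $H:=\prod H_i$. By uniqueness it also preserves the presentation \eqref{final}. The first factors of the $H$-component of that presentation span the algebra $\bo$ from the proof of Lemma~\ref{YB.lem}. So the transformation preserves $[\bo,\bo]=\n$, and it fixes the unique common zero $o\in H$ of $\n$. The covering group therefore preserves $N\times\{o\}$, and acts freely and properly on $N$. The quotient of $N$ is the base. Its Poisson structure is given by the component of $\Pi$ in $\wedge^2\g_0$, which is the case $k=0$ of Theorem~\ref{main}.
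\end{proof}

\section{Converse Construction}\label{converse}
The deformations are built from the twist of Etingof and Kazhdan. I recall what is needed from \cite[Secs.~1--3 and 5]{e-k}.

Let $r=Y^A\otimes X_A$ solve $\CYB(r)=0$, with both families linearly independent. The spans $\g_+$ of the $Y^A$ and $\g_-$ of the $X_A$ are Lie algebras in duality. Their direct sum $\mathfrak d$ is the double of a Manin triple, with canonical element $r$ and Casimir element $s=r+r_{21}$. The inclusions of $\g_\pm$ define a homomorphism from $\mathfrak d$ to the ambient Lie algebra.

Fix a Drinfeld associator $\Phi$. This is a power series in two noncommuting variables, and it equals $1$ when they commute. The $\mathfrak d$-modules form a braided category with associator $\Phi(hs_{12},hs_{23})$ and braiding $\mathsf b=\mathrm{flip}\circ e^{hs/2}$. There is an element $F\in U(\mathfrak d)^{\otimes2}[[h]]$ with
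\begin{equation}\label{twist}
F=1+\tfrac h2r+O(h^2),\qquad\Phi(hs_{12},hs_{23})\,(\Delta\otimes1)(F)\,F_{12}=(1\otimes\Delta)(F)\,F_{23}.
\end{equation}
It is defined as follows. Let $E_\pm$ be the module induced from the trivial representation of $\g_\pm$, with generator $1_\pm$. Let $i_\pm:E_\pm\to E_\pm\otimes E_\pm$ send $1_\pm$ to $1_\pm\otimes1_\pm$. Identify a vector $v$ in any module with the morphism from $E_+\otimes E_-$ that sends $1_+\otimes1_-$ to $v$. Then, with associators suppressed,
\begin{equation}\label{EK}
F(v\otimes w)=(v\otimes w)\circ(1\otimes\mathsf b\otimes1)\circ(i_+\otimes i_-).
\end{equation}
In particular, $F$ is invariant under automorphisms of the Manin triple.

\begin{prop}\label{quantize}
Suppose that the lift of $\pi$ to $\Mt$ has a presentation $r$ with $\CYB(r)=0$. Then, with $h=i\hbar$,
\[
\sigma\star\rho:=m\circ F(\sigma\otimes\rho)
\]
defines a formal deformation of $\Omega^*(\M)$ that induces $\pi$ and the metric contravariant connection. Moreover, $g$ is a central element of the tensor square of the deformed bimodule of $1$-forms.
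\end{prop}
\begin{proof}
By Lemma~\ref{presentation}(4), $m\circ s_{12}=m\circ s_{23}=0$, so $m\circ\Phi(hs_{12},hs_{23})=m$. (For commutative algebras, this observation is \cite[Prop.~1]{l-s}.) Associativity now follows from \eqref{twist}. Lie derivatives preserve degree and commute with $d$, so $d$ is a derivation of $\star$. The graded commutator is
\[
\tfrac h2\,m\circ(r-r_{21})+O(h^2)=i\hbar\;m\circ r+O(\hbar^2),
\]
which gives the required bracket. The covering group preserves $r$ by Lemma~\ref{presentation}(1). It therefore preserves $F$, and $\star$ descends to $\M$.

Now let $m$ also denote the pointwise tensor product of tensor fields. By \eqref{jet}, $m\circ s=0$ when one argument is a function, and $m\circ s=L\circ m$ on a pair of $1$-forms. So on a triple consisting of two $1$-forms and a function, $m$ intertwines $(s_{12},s_{23})$ with $(L,0)$, $(0,0)$ or $(0,L)$. In each case $m\circ\Phi=m$, and the same holds for two functions and a tensor. Hence $m\circ F$ makes $\Gamma(T^*\M\otimes T^*\M)[[\hbar]]$ into a bimodule, and it defines a bimodule map into this from the tensor square of the deformed $1$-forms. The deformed module of $1$-forms is finitely generated and projective, by lifting idempotents. So this map, which is an isomorphism modulo $\hbar$, is an isomorphism.

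Since $\g_-$ consists of Killing vectors, it annihilates $g$. The morphism corresponding to $g$ is therefore $\varepsilon\otimes\hat g$, where $\varepsilon(1_+)=1$ and $\hat g(1_-)=g$. For a function $f$, formula \eqref{EK} gives
\[
F(f\otimes g)=(f\otimes\hat g)(1\otimes i_-),\qquad F(g\otimes f)=(\hat g\otimes f)(\mathsf b\otimes1)(1\otimes i_-).
\]
Also $\mathsf b\,i_-=i_-$, because $s$ annihilates $1_-\otimes1_-$. Naturality of the braiding and the hexagon identity now give $F(g\otimes f)=\mathsf b\,F(f\otimes g)$. Since $m\circ\mathsf b=m$ when one argument is a function, $g\star f=f\star g$.
\end{proof}

\section{Examples}\label{examples}
\subsection{Low Dimensions}
The only irreducible compact Hermitian symmetric spaces of dimension at most $4$ are $S^2$ and $\co P^2$. This makes it easy to list the compact weakly compatible manifolds of small dimension that violate the volume condition.

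In dimension $2$, there is only the round sphere with the \Podles\ structure, as Hawkins found.

In dimension $3$, the universal cover is $\R\times S^2$, with
\[
g=dy^2+f(y)^2g_{S^2},\qquad\pi=\pi_{S^2}+c\,\partial_y\wedge\partial_\phi .
\]
Here $\pi_{S^2}$ is the \Podles\ structure and $\partial_\phi$ is the rotation that preserves it. If $c\ne0$, then $f$ must be constant.

In dimension $4$, one possibility is $\co P^2$ with a Fubini--Study metric. Its Poisson structure is a Bruhat--Poisson structure plus $c\,X_1\wedge X_2$, where $X_1$ and $X_2$ span $\ta$. The others are a product of two round spheres with $k=2$, and quotients of warped products $N\times S^2$ with $N$ a surface and $k=1$.

\subsection{The Remaining Hypotheses}
The metacurvature condition cannot be discarded, even in the presence of the volume condition. On the torus $\R^4/(2\pi\Z)^4$, let $\pi$ be inverse to the symplectic form
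\[
\omega=dx^1\wedge dx^2+dx^3\wedge dx^4+\sin x^1\,dx^1\wedge dx^3 .
\]
Define $g$ by requiring $\#$ to be an isometry from $T^*\M$ to the tangent bundle with its Euclidean metric. Then $\D$ is flat. The volume condition holds, because both $\epsilon$ and $\omega\wedge\omega$ have constant coefficients. However, $\pi$ is not quadratic in the coordinates, so $M\ne0$ by \cite[Thm.~2.4]{haw2}. Hence $\pi$ is not of the form \eqref{form}.

Completeness and bounds on the curvature are also not enough without a bound on $\pi$. On the unit disc, let $\rho=1-x^2-y^2$, and take the hyperbolic metric $\rho^{-2}(dx^2+dy^2)$ with $\pi=\rho\,\partial_x\wedge\partial_y$. Again $\#$ is an isometry to the Euclidean metric, and now $\pi$ is quadratic, so $\pi$ is weakly compatible. It is not of the form \eqref{form}, because the hyperbolic plane has no two independent commuting Killing vectors.

\section{Conclusions}
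Discarding the volume condition adds one kind of building block to Hawkins' classification: a compact Hermitian symmetric space with its Bruhat--Poisson structure. By Corollary~\ref{bundle}, every compact example is a flat bundle of products of these spaces over one of his examples. Theorem~\ref{main} also shows that on a compact Riemannian manifold there is no obstruction to a formal, metric-compatible deformation of differential forms beyond the curvature and metacurvature.

The deformations constructed here are formal. I have not constructed C$^*$-algebras or spectral triples for them. The form of \eqref{final} suggests combining quantum flag manifolds with the construction that Hawkins sketched for $k=0$, but the analytic questions that he left open in that case would still have to be settled.

\end{document}
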